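\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\tX}{\tilde X}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\clan}[1]{\mathtt{(#1)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
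\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Alexandru conjectures]{The Alexandru conjectures for real groups\\ with connected Cartan subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Alexandru conjectures predict that Harish-Chandra modules with trivial generalized infinitesimal character share the homological properties of the principal block of category $\cO$. For every linear group with connected Cartan subgroups, we prove the weak conjecture and all but two clauses of the strong conjecture. We then show that both remaining clauses are false, one for complex groups and the other for unitary groups.
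\end{abstract}

\maketitle

\section{Introduction}

Let $G_\R$ be a connected semisimple Lie group with finite center, and let $\fg = \fk \oplus \fp$ be its complexified Cartan decomposition. Let $\cH_\rho$ be the category of finite-length Harish-Chandra modules with the generalized infinitesimal character of the trivial module. Give its simple objects the smallest partial order such that
\begin{equation}\label{eqn:order}
L' \le L \qquad\text{whenever}\qquad \Ext^1(L,L') \ne 0 \ \text{ and } \ \pd L = \pd L' + 1,
\end{equation}
where $\pd$ denotes projective dimension. The \emph{weak Alexandru conjecture}~\cite[(1.6)]{g1} asserts that the Serre subcategory generated by any lower set is \emph{extension full}, meaning that its $\Ext$-groups agree with those of $\cH_\rho$. The \emph{strong Alexandru conjecture}~\cite[(1.22)]{g1} uses this order to define analogues of Verma modules, and predicts a full Kazhdan--Lusztig theory for them. Its clauses, labelled (S1)--(S7), (R) and (E), are recalled in Section~\ref{subsect:conj}. Clause (R) says that these modules are rigid, and (E) is a formula for $\Ext$-groups between simple modules.

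We study both conjectures under the following hypothesis:
\begin{equation}\tag{C}\label{eqn:C}
\text{$G_\R$ is linear, and all of its Cartan subgroups are connected.}
\end{equation}
It holds for complex groups, for $SU(p,q)$ with $p \ne q$, and for all $PSU(p,q)$, $Sp(p,q)$, $SO^*(2n)$ and $SL(n,\mathbb H)$. Under~\eqref{eqn:C}, the simple objects $L_Q$ are indexed by the orbits $Q$ of the complexified maximal compact subgroup on the flag variety.

\begin{thm}\label{thm:weak}
Under~\eqref{eqn:C}, the weak Alexandru conjecture holds. Moreover, $\pd L_Q = \dim \fp - \codim Q$, and the order~\eqref{eqn:order} is the closure order on orbits.
\end{thm}

\begin{thm}\label{thm:strong}
Under~\eqref{eqn:C}, clauses {\rm(S1)--(S7)} of the strong Alexandru conjecture hold. If $\rk \fg = \rk \fk$, then {\rm(E)} holds as well.
\end{thm}

\begin{thm}\label{thm:false}
The strong Alexandru conjecture is false, even for center-free groups that satisfy the weak conjecture. Specifically:
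\begin{enumerate}
\item Clause {\rm(E)} fails for every complex simple group of rank at least $2$.\label{it:false-e}
\item Clause {\rm(R)} fails for $PSU(p,q)$ whenever $p \ge 3$ and $q \ge 2$.\label{it:false-r}
\end{enumerate}
\end{thm}

The conjectures were formulated in~\cite{g1,g2} and studied in Fuser's thesis~\cite{f}. Fuser proved both of them for $\mathrm{Spin}(n,1)$, $SU(n,1)$ and $SL(3,\R)$; see~\cite[(1.7), (1.23)]{g1}. Coulembier and Mazorchuk~\cite{cm} proved the weak conjecture for Harish-Chandra bimodules, that is, for complex groups, and showed that its analogue for singular blocks of $\cO$ is false. Theorem~\ref{thm:weak} contains their result for complex groups, and adds families of noncomplex groups of arbitrary real rank. Our proof of (E) in equal rank gives the explicit formula predicted in~\cite[Conjecture~1.24]{g1} for the groups considered here. We do not address the weak conjecture for groups that violate~\eqref{eqn:C}.

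The proofs use localization, together with several established techniques. The comparison of $\Ext$-groups in Section~\ref{sect:std} follows the method of~\cite[\S3]{bgs}. Our standard objects have self-extensions, so they must be enlarged before they become acyclic; that device is used in~\cite[\S3]{a}, and monodromic sheaves for real groups are studied in~\cite{bv,iy}. The relation between weight and radical filtrations in Section~\ref{subsect:rad} goes back to~\cite[\S5]{bb}, and we reprove the form that we need. The additional ingredient in Theorems~\ref{thm:weak} and~\ref{thm:strong} is the determination of the order~\eqref{eqn:order}, whose definition involves no geometry.

Section~\ref{sect:prelim} contains homological preliminaries and the statement of the strong conjecture, and Section~\ref{sect:notation} recalls the geometry of the flag variety. In Section~\ref{sect:std}, we identify $\Ext$-groups in $\cH_\rho$ with morphisms of sheaves. Section~\ref{sect:ext} computes radical filtrations and projective dimensions. The three theorems are deduced in Section~\ref{sect:proofs}.

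\section{Preliminaries on module categories}\label{sect:prelim}

\subsection{Generalities}\label{subsect:gen}

We use the following comparison result; see~\cite[Remarque~3.1.17]{bbd} or~\cite[Lemma~3.2.4]{bgs}.

\begin{lem}\label{lem:heart}
Let $\cP$ be the heart of a $t$-structure on a triangulated category $\cD$. The natural map $\Ext^n_\cP(M,N) \to \Hom_\cD(M,N[n])$ is bijective for $n \le 1$ and injective for $n = 2$. \qed
\end{lem}

As recalled in~\cite[Part~C]{g1}, $\cH_\rho$ is equivalent to the category of finite-dimensional modules over a basic algebra $A$ that is finite over a central complete noetherian local subalgebra. Let $\fm$ be the maximal ideal of that subalgebra. Write $e_i$ ($i \in I$) for a complete set of primitive orthogonal idempotents of $A$, and $L_i$ for the simple modules.

Let $B$ be a quotient of $A$. Any contravariant $\delta$-functor $F^\bullet$ on finite-dimensional $B$-modules extends to finitely generated ones by the rule
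\begin{equation}\label{eqn:extend}
F^n(M) = \varinjlim_k F^n(M/\fm^k M).
\end{equation}
The extension is again a $\delta$-functor, by the Artin--Rees lemma.

\begin{lem}\label{lem:limit}
Let $N$ be a finite-dimensional $B$-module. If $F^n = \Ext^n({-},N)$ is computed in finite-dimensional $B$-modules, then its extension~\eqref{eqn:extend} is $\Ext^n_B({-},N)$.
\end{lem}
\begin{proof}
The two $\delta$-functors agree in degree $0$, so it is enough to show that $F^n(P) = 0$ for $P$ projective and $n > 0$. Represent a class by a Yoneda extension ending in $M_1 \to P/\fm^k P$. The projection $P \to P/\fm^k P$ lifts to $M_1$, and the lift factors through some $P/\fm^l P$. The class therefore vanishes after pullback to $P/\fm^l P$.
\end{proof}

The same proof applies to finitely generated $(\fg,K)$-modules, with $\fm$ replaced by the annihilator of the trivial module in the center of $U(\fg)$. Thus, $\Ext$-groups in $\cH_\rho$ may also be computed by relative Lie algebra cohomology.

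\subsection{The strong conjecture}\label{subsect:conj}

Put $\ell(i) = \pd L_i$, and order $I$ by~\eqref{eqn:order}. Define
\[
M_i = Ae_i \Big/ \sum_{j \not\le i} Ae_jAe_i,
\qquad
\bar M_i = M_i / \rad(\End M_i) M_i,
\]
and form the matrices
\[
a_{ij}(t) = \sum_n \dim \Ext^n_A(M_i,L_j)\, t^n,
\qquad
E_{ij}(t) = \sum_n \dim \Ext^n_A(L_i,L_j)\, t^n.
\]
The strong conjecture consists of conditions (1.9)--(1.18) of~\cite{g1}, which we regroup as follows.
\begin{itemize}
\item[(S1)] $M_i = Ae_i / \sum_{j > i} Ae_jAe_i$.
\item[(S2)] $Ae_i$ has a finite filtration by the $M_j$, in which $M_j$ occurs $(a^{-1})_{ij}(-1)$ times.
\item[(S3)] $M_i$ is flat over $\End M_i$, and $\End \bar M_i = \C$.
\item[(S4)] There is a $j \ge i$ such that $\Ext^{\ell(i)}(L_i,L_j) \ne 0$.
\item[(S5)] $a_{ij}(t) = t^{\ell(j)-\ell(i)} p_{ij}(t^{-2})$ for polynomials $p_{ij}$ such that $p_{ii} = 1$, such that $p_{ij} \ne 0 \Leftrightarrow i \le j \Leftrightarrow p_{ij}(0) = 1$, and such that $2\deg p_{ij} < \ell(j) - \ell(i)$ for $i < j$.
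\item[(S6)] $[L_j] = \sum_i a_{ij}(-1) [\bar M_i]$ in the Grothendieck group.
\item[(S7)] $\sum_k [\rad^k \bar M_j/\rad^{k+1} \bar M_j : L_i]\, t^k = (a^{-1})_{ij}(-t)$.
\item[(R)] The radical and socle filtrations of each $\bar M_j$ coincide.
\item[(E)] There are series $\delta_k(t)$ such that $E_{ij} = \sum_k \delta_k\, a_{ki}\, a_{kj}$ for all $i,j$.
\end{itemize}

\begin{rmk}
In~\cite[(1.12)]{g1}, clause (S4) is printed with $j \le i$. We take this to be a misprint: in that form it fails in category $\cO$ for $\mathfrak{sl}_2$ and in the example of~\cite[Part~B]{g1}, where the conditions are asserted to hold. Theorem~\ref{thm:false} does not involve (S4).
\end{rmk}

\section{Notation for real groups}\label{sect:notation}

\subsection{Orbits}\label{subsect:orbits}

From now on, we assume~\eqref{eqn:C}. Let $G$ be the complexification of $G_\R$, and let $K \subset G$ be the complexification of a maximal compact subgroup. The group $K$ is connected. Let $X$ be the flag variety of $G$, and let $\varpi: \tX \to X$ be the base affine space, a torsor for the abstract Cartan group $H$.

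For a $K$-orbit $Q \subset X$, put $d_Q = \dim Q$, $c_Q = \codim Q$ and $\tQ = \varpi^{-1}(Q)$. The inclusions $j_Q: Q \to X$ and $\tj_Q: \tQ \to \tX$ are affine~\cite[Proposition~4.1]{hmsw}. In particular, $\overline Q \smallsetminus Q$ has pure codimension $1$ in $\overline Q$.

Each orbit contains a point $x$ whose Borel subalgebra is $\fb_x = \fh_x \oplus \fu_x$, where $\fh_x$ comes from a Cartan subgroup $T_\R A_\R$ of $G_\R$ stable under the Cartan involution. The stabilizer $K_x$ is the semidirect product of the complexification of $T_\R$ and a unipotent group~\cite[\S2]{v}. By~\eqref{eqn:C}, \emph{every $K_x$ is connected}. Its image $T_Q \subset H$ is a subtorus of codimension $r_Q = \dim (\fh_x \cap \fp)$.

\begin{lem}\label{lem:ineq}
We have $2c_Q + r_Q \le \dim \fp$.
\end{lem}
\begin{proof}
The orthogonal complement of $\fk + \fb_x$ under the Killing form is $\fp \cap \fu_x$, so this space has dimension $c_Q$. It is isotropic, and it lies in the orthogonal complement of the nondegenerate subspace $\fh_x \cap \fp$ of $\fp$.
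\end{proof}

\subsection{Simple reflections}\label{subsect:refl}

For a simple reflection $s$, let $\pi_s: X \to X_s$ be the associated $\mathbb P^1$-bundle. Call $Q$ \emph{$s$-vertical} if it is open in $\pi_s^{-1}\pi_s(Q)$. Otherwise, we write $s \cdot Q$ for the open orbit in that set; it has dimension $d_Q + 1$. Every nonclosed orbit has the form $s \cdot Q$~\cite{rs}.

\begin{lem}\label{lem:normal}
If $Q$ is not $s$-vertical, then $\pi_s$ is injective on $Q$. Every orbit closure is normal.
\end{lem}
\begin{proof}
Let $y \in \pi_s(Q)$. The group $K_y$ acts on $\pi_s^{-1}(y) \cong \mathbb P^1$ with finitely many orbits, and $Q \cap \pi_s^{-1}(y)$ is a finite orbit. If it had more than one point, the image of $K_y$ in $PGL_2$ would be the normalizer of a maximal torus. The stabilizer of a general point of the fiber would then surject onto $\mathbb Z/2$, contradicting its connectedness.

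It follows that the operator $\pi_s^*\pi_{s*}$ on $H^\bullet(X)$ sends $[\overline Q]$ either to $0$ or to $[\overline{s \cdot Q}]$. The coefficients of $[\overline Q]$ in the Schubert basis are obtained by applying $c_Q$ such operators, so they are all $0$ or $1$. By a theorem of Brion~\cite{br}, any subvariety of $X$ with this property is normal.
\end{proof}

\subsection{Localization}

Let $\cD$ be the full subcategory of the equivariant derived category $D^b_K(\tX)$ of~\cite{bl} consisting of complexes whose cohomology sheaves restrict to unipotent local systems on every $\tQ$. Let $\cP \subset \cD$ be the heart of the perverse $t$-structure, normalized so that $\varpi^*$ is $t$-exact. Localization~\cite[\S\S2.5, 3.3]{bb} and the Riemann--Hilbert correspondence give an equivalence
\[
\cH_\rho \cong \cP.
\]
We use it to identify objects of $\cP$ with finite-dimensional $A$-modules.

Because stabilizers are connected, the simple objects are the $L_Q = \varpi^*\IC_Q$. The trivial module corresponds to the open orbit. Put
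\[
\Delta_Q = \varpi^* j_{Q!}\C[d_Q], \qquad \nabla_Q = \varpi^* j_{Q*}\C[d_Q].
\]
These lie in $\cP$ since $j_Q$ is affine, and they have the same composition factors by Verdier duality. The subobjects of $\Delta_Q$ correspond bijectively to those of $j_{Q!}\C[d_Q]$~\cite[\S4.2.6]{bbd}, and we write $\Delta_Q$ for the latter sheaf as well.

The Borel construction for the action of $K$ on $\tQ$ is homotopy equivalent to the torus $H/T_Q$. Let $R_Q \cong \C[[z_1,\ldots,z_{r_Q}]]$ be the completed group algebra of its fundamental group, with maximal ideal $\fn$. Unipotent equivariant local systems on $\tQ$ are the same as finite-dimensional $R_Q$-modules. Since a torus is aspherical,
\begin{equation}\label{eqn:torus}
\Hom_{D^b_K(\tQ)}(\cE,\cE'[n]) \cong \Ext^n_{R_Q}(\cE,\cE').
\end{equation}

\subsection{Stalks and weights}\label{subsect:wt}

For orbits $O$ and $Q$ and a point $x \in O$, put
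\begin{equation}\label{eqn:b}
b_{OQ}(t) = \sum_n \dim H^{-d_O-n}(\IC_Q)_x\, t^n = \sum_n \dim H^{n-d_O}(j_O^!\IC_Q)_x\, t^n.
\end{equation}
The two sums agree by Verdier duality. We have $b_{QQ} = 1$, and $b_{OQ} = 0$ unless $O \subset \overline Q$. If $O \subset \overline Q \smallsetminus Q$, then $b_{OQ}$ is divisible by $t$. It has degree $d_Q - d_O$, and its leading coefficient is the number of branches of $\overline Q$ at $x$. That number is $1$, by Lemma~\ref{lem:normal}.

When using weights, we pass to a finite field of large characteristic in the usual way~\cite[\S6]{bbd}. By~\cite[Theorem~1.12]{lv}, the stalk $H^i(\IC_Q)_x$ vanishes unless $i + d_Q$ is even, and it is pure of weight $i + d_Q$. In particular,
\begin{equation}\label{eqn:klv}
b_{OQ}(t) = t^{d_Q-d_O}P_{OQ}(t^{-2}),
\end{equation}
where $P_{OQ}$ is the Kazhdan--Lusztig--Vogan polynomial.

\section{Standard objects and extension fullness}\label{sect:std}

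For a closed union of orbits $Y \subset X$, let $\cP_Y \subset \cP$ be the subcategory of objects supported over $Y$. It is the category of finite-dimensional modules over
\[
A_Y = A \Big/ \sum_{Q \not\subset Y} Ae_QA.
\]
For a finitely generated $A$-module $M$ and $N \in \cP$, put
\[
h^n(M,N) = \varinjlim_k \Hom_\cD(M/\fm^kM, N[n]).
\]
This is a $\delta$-functor in each variable. If $M$ and $N$ are $A_Y$-modules, Lemmas~\ref{lem:heart} and~\ref{lem:limit} give a morphism of $\delta$-functors
\begin{equation}\label{eqn:compare}
\Ext^n_{A_Y}(M,N) \to h^n(M,N)
\end{equation}
that is bijective for $n \le 1$ and injective for $n = 2$.

\begin{lem}\label{lem:hat}
For each orbit $Q$, there is a finitely generated $A$-module $\hD_Q$ with the following properties:
\begin{enumerate}
\item If $Q$ is open in $Y$, then $\hD_Q \cong A_Ye_Q$.\label{it:hat-proj}
\item We have $h^n(\hD_Q,N) \cong H^{n-d_Q}(\tj_Q^!N)_x$ for $N \in \cP$ and $x \in \tQ$.\label{it:hat-h}
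\item We have $\End \hD_Q \cong R_Q$. The module $\hD_Q$ is free over $R_Q$, and $\hD_Q/\fn\hD_Q \cong \Delta_Q$.\label{it:hat-free}
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\cE \mapsto \tj_{Q!}\cE[d_Q]$ from finite-dimensional $R_Q$-modules to $\cP$ is exact and fully faithful. Let $\Delta^k$ be its value on $R_Q/\fn^k$, and put $\hD_Q = \varprojlim \Delta^k$. For finite-dimensional $\cE$, the space $\varinjlim_k \Ext^n_{R_Q}(R_Q/\fn^k,\cE)$ is $\cE$ if $n = 0$, and zero otherwise. Adjunction and~\eqref{eqn:torus} therefore give
\begin{equation}\label{eqn:stalk}
\varinjlim_k \Hom_\cD(\Delta^k,N[n]) \cong H^{n-d_Q}(\tj_Q^!N)_x.
\end{equation}

Suppose that $Q$ is open in $Y$. Each $\Delta^k$ has simple head $L_Q$, so we can choose compatible surjections $A_Ye_Q \to \Delta^k$. For $N \in \cP_Y$, they induce an injection $\varinjlim \Hom(\Delta^k,N) \to \Hom(A_Ye_Q,N)$. Both sides have dimension $[N:L_Q]$, so it is a bijection. Thus, the $\Delta^k$ are cofinal among the finite-dimensional quotients of $A_Ye_Q$. This proves~\eqref{it:hat-proj}, and then~\eqref{it:hat-h} follows from~\eqref{eqn:stalk}.

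Full faithfulness gives $\End \hD_Q = \varprojlim R_Q/\fn^k = R_Q$. By exactness, $\Delta^k/\fn\Delta^k \cong \Delta_Q$ and $\dim \Delta^k = \dim (R_Q/\fn^k) \cdot \dim \Delta_Q$, where dimensions are those of $A$-modules. Hence $\Delta^k$ is free over $R_Q/\fn^k$ of rank $\dim \Delta_Q$, and~\eqref{it:hat-free} follows in the limit.
\end{proof}

\begin{prop}\label{prop:full}
Let $Y \subset X$ be a closed union of orbits. Every indecomposable projective $A_Y$-module has a finite filtration whose subquotients are various $\hD_Q$, and~\eqref{eqn:compare} is bijective for all $n$.
\end{prop}
\begin{proof}
For the second assertion, it suffices to show that $h^n(P,N) = 0$ for $n > 0$, where $P = A_Ye_O$ and $N \in \cP_Y$. We use induction on the number of orbits in $Y$. Choose an orbit $Q$ that is open in $Y$, and put $Y' = Y \smallsetminus Q$. For $O = Q$, both claims follow from Lemma~\ref{lem:hat}. For $O \ne Q$, consider the sequence
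\[
0 \to J \to P \to P' \to 0, \qquad J = A_Ye_QP, \quad P' = A_{Y'}e_O.
\]

By induction, $h^n(P',N) = 0$ for $n \ge 1$ and $N \in \cP_{Y'}$. By adjunction, $h^n(P',\nabla_Q) = 0$ for all $n$. Since $\nabla_Q/L_Q \in \cP_{Y'}$, we deduce that $h^n(P',L_Q) = 0$ for $n \ge 2$. Therefore,
\begin{equation}\label{eqn:h2}
h^n(P',N) = 0 \qquad\text{for all $n \ge 2$ and $N \in \cP_Y$.}
\end{equation}
The injectivity of~\eqref{eqn:compare} in degree $2$ now shows that $\Ext^1_{A_Y}(J,N) \cong \Ext^2_{A_Y}(P',N)$ vanishes for every simple $N$. Thus, $J$ is projective. It is generated by $e_QJ$, so it is a finite direct sum of copies of $\hD_Q$. Together with the filtration of $P'$, this gives the required filtration of $P$.

Finally, $h^n(J,N) = 0$ for $n \ge 1$, so~\eqref{eqn:h2} implies that $h^n(P,N) = 0$ for $n \ge 2$. For $n = 1$, we have $h^1(P,N) = \Ext^1_{A_Y}(P,N) = 0$.
\end{proof}

\begin{cor}\label{cor:full}
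For $M,N \in \cP_Y$, we have $\Ext^n_{\cP_Y}(M,N) \cong \Hom_\cD(M,N[n])$ for all $n$. In particular, $\cP_Y$ is extension full in $\cP$. \qed
\end{cor}

\section{Radical filtrations and projective dimensions}\label{sect:ext}

\subsection{Radical filtrations}\label{subsect:rad}

Let $W_\bullet$ be the weight filtration of $\Delta_Q$. Its top weight is $d_Q$.

\begin{prop}\label{prop:rad}
We have $\rad^k \Delta_Q = W_{d_Q-k}\Delta_Q$, and
\[
\sum_k [\rad^k\Delta_Q/\rad^{k+1}\Delta_Q : L_O]\, t^k = (b^{-1})_{OQ}(-t).
\]
\end{prop}
\begin{proof}
Write $W_m = W_m\Delta_Q$. The layers $\gr_m = W_m/W_{m-1}$ are geometrically semisimple, and by Section~\ref{subsect:wt}, $H^i(\gr_m)_x$ is pure of weight $m + i$. Since $\Delta_Q$ has simple head, $\rad \Delta_Q = W_{d_Q-1}$. It remains to show that for $m < d_Q$, every morphism $f: W_m \to \IC_O$ kills $W_{m-1}$. We may assume that $O \ne Q$.

Let $x \in O$. The stalk of $\Delta_Q$ at $x$ is zero, so
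\[
H^{-d_O}(W_m)_x \cong H^{-d_O-1}(\Delta_Q/W_m)_x
\]
has weights $\ge m - d_O$. On the other hand, $H^{-d_O}(W_{m-1})_x$ has weights $< m - d_O$. The map from the latter space to the former is therefore zero. If $f|_{W_{m-1}}$ were nonzero, it would be surjective. The functor $H^{-d_O}({-})_x$ is right exact on equivariant perverse sheaves, so $H^{-d_O}(W_{m-1})_x$ would surject onto $H^{-d_O}(\IC_O)_x \ne 0$. This is a contradiction.

For the formula, let $n_O(t)$ denote its left-hand side. At a point of an orbit $O'$, a copy of $\IC_O$ in $\gr_{d_Q-k}$ contributes a stalk of weight $d_Q - d_{O'} - k - n$ in degree $-d_{O'}-n$. Taking Euler characteristics one weight at a time, we find that $\sum_O b_{O'O}(-t)\, n_O(t)$ is $1$ if $O' = Q$, and $0$ otherwise.
\end{proof}

\begin{lem}\label{lem:socle}
Suppose that $Q = s \cdot Q_1$, and that $O$ is not $s$-vertical. If $\Delta_{Q_1}$ contains a copy of $\IC_O$ that is pure of weight $w$, then so does $\Delta_Q$.
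\end{lem}
\begin{proof}
Let $U = \pi_s^{-1}\pi_s(Q)$. The complement $U \smallsetminus Q$ is a disjoint union of orbits $Q_i$, each closed in $U$ and of codimension $1$. Write $\C_U$ for the constant sheaf on $U$, extended by zero. There is a distinguished triangle of mixed complexes
\[
\bigoplus_i \Delta_{Q_i} \to \Delta_Q \to \C_U[d_Q] \to.
\]
The third term is pulled back from $X_s$, so all composition factors of its perverse cohomology correspond to $s$-vertical orbits. Hence the same is true of the kernel of the first map, and that map is injective on the given copy of $\IC_O$.
\end{proof}

\subsection{Projective dimensions}

By Corollary~\ref{cor:full}, the series $E_{QQ'}$ can be computed in $\cD$. Filtering $X$ by closed unions of orbits gives long exact sequences that build $\Hom^\bullet(L_Q,L_{Q'})$ from the spaces
\begin{equation}\label{eqn:pieces}
\Hom^\bullet(\tj_O^*L_Q, \tj_O^!L_{Q'}).
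\end{equation}
In view of~\eqref{eqn:torus} and~\eqref{eqn:b}, we obtain the coefficientwise inequality
\begin{equation}\label{eqn:bound}
E_{QQ'}(t) \le \sum_O (1+t)^{r_O}\, b_{OQ}(t)\, b_{OQ'}(t).
\end{equation}

\begin{prop}\label{prop:pd}
We have $\pd L_Q = \dim \fp - c_Q$, and $\Ext^{\dim \fp - c_Q}(L_Q,\C) \ne 0$, where $\C$ is the trivial module.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ineq}, the term indexed by $O$ in~\eqref{eqn:bound} has degree at most
\[
r_O + (c_O - c_Q) + (c_O - c_{Q'}) \le \dim \fp - c_Q - c_{Q'}.
\]
Thus, $\pd L_Q \le \dim \fp - c_Q$.

The complex $\IC_Q$ has no cohomology below degree $-d_Q$, and its cohomology sheaf in that degree has a nonzero invariant global section. Hence
\[
\Ext^{c_Q}(\C,L_Q) \cong H_K^{-d_Q}(\tX,\varpi^*\IC_Q) \ne 0.
\]
Poincar\'e duality for $(\fg,K)$-cohomology~\cite[Chapter~I]{bw}, which applies by the remark following Lemma~\ref{lem:limit}, identifies the dual of this space with $\Ext^{\dim \fp - c_Q}(L_Q,\C)$.
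\end{proof}

\begin{lem}\label{lem:ext1}
If $d_O = d_Q - 1$, then $\Ext^1(L_Q,L_O) \ne 0$ if and only if $O \subset \overline Q$.
\end{lem}
\begin{proof}
If $O \subset \overline Q$, then $b_{OQ} = t$ and $(b^{-1})_{OQ}(-t) = t$. By Proposition~\ref{prop:rad}, $L_O$ occurs in $\rad \Delta_Q/\rad^2 \Delta_Q$, and so it has a nonsplit extension with the head $L_Q$. If $O \not\subset \overline Q$, then an orbit contained in both closures is distinct from $O$ and $Q$. The bound~\eqref{eqn:bound} for $E_{QO}$ is then divisible by $t^2$.
\end{proof}

\subsection{The equal rank case}

\begin{prop}\label{prop:equal}
If $\rk \fg = \rk \fk$, then
\[
E_{QQ'}(t) = \sum_O (1-t^2)^{r_O}\, b_{OQ}(t)\, b_{OQ'}(t).
\]
\end{prop}
\begin{proof}
Put $N = \Hom^\bullet_{D^b_K(X)}(\IC_Q,\IC_{Q'})$. It is a graded module over the polynomial ring $S = H_G^\bullet(X)$, which is generated by $\dim H$ elements of degree $2$ and is finite over the subring $S_0 = H_G^\bullet(\mathrm{pt})$.

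The ring $H_K^\bullet(O) = H^\bullet_{T_O}(\mathrm{pt})$ is concentrated in even degrees. By parity vanishing, $j_O^*\IC_Q$ and $j_O^!\IC_{Q'}$ are therefore direct sums of shifted constant sheaves. Moreover, the contributions of all orbits to $N$ lie in degrees congruent to $d_Q + d_{Q'}$ modulo $2$. All connecting maps vanish, so $N$ has Hilbert series
\begin{equation}\label{eqn:hilb}
\sum_O (1-t^2)^{-\dim T_O}\, b_{OQ}(t)\, b_{OQ'}(t).
\end{equation}

We claim that $N$ is free of finite rank over $S_0$. If $Q$ is closed, then $N$ is a finite sum of shifts of $H^\bullet_{T_Q}(\mathrm{pt})$. The group $T_Q$ is a maximal torus of $K$, and hence of $G$, so the claim holds in this case. Otherwise, write $Q = s \cdot Q_1$. The functor $\Theta = \pi_s^*\pi_{s*}[1]$ is self-adjoint. By the decomposition theorem, it preserves direct sums of shifts of the $\IC_O$, and $\IC_Q$ is a summand of $\Theta\,\IC_{Q_1}$. Thus, $N$ is a graded summand of $\Hom^\bullet(\IC_{Q_1},\Theta\,\IC_{Q'})$, and the claim follows by induction on $d_Q$.

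Consequently, $N$ is a maximal Cohen--Macaulay $S$-module, so it is free over $S$. Factor $\varpi$ as a tower of $\C^\times$-torsors. Their Chern classes are generators of $S$, and so they form an $N$-regular sequence. The Gysin sequences then give $\Hom^\bullet(L_Q,L_{Q'}) \cong N/S^{>0}N$. To conclude, multiply~\eqref{eqn:hilb} by $(1-t^2)^{\dim H}$.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The projective dimensions are given by Proposition~\ref{prop:pd}. By Lemma~\ref{lem:ext1}, the order~\eqref{eqn:order} is generated by the pairs $(O,Q)$ such that $O$ has codimension $1$ in $\overline Q$. The boundary of each orbit has pure codimension $1$, so these pairs generate the closure order. Thus, lower sets correspond to closed unions of orbits, and Corollary~\ref{cor:full} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
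The orbit $Q$ is open in $\overline Q$, and also in the closed set obtained from $X$ by removing all orbits $> Q$. By Lemma~\ref{lem:hat}\eqref{it:hat-proj}, both modules in (S1) are equal to $\hD_Q$. Lemma~\ref{lem:hat}\eqref{it:hat-free} gives $\bar M_Q = \Delta_Q$ and (S3).

By Proposition~\ref{prop:full} and Lemma~\ref{lem:hat}\eqref{it:hat-h}, we have $a = b$. Since $\ell(Q) - \ell(O) = d_Q - d_O$, clause (S5) follows from~\eqref{eqn:klv} and the properties of $b$ listed in Section~\ref{subsect:wt}. Clause (S7) is Proposition~\ref{prop:rad}, and (S6) follows from it by setting $t = 1$ and inverting the matrix. Clause (S4) holds with $j$ the open orbit, by Proposition~\ref{prop:pd}.

The filtration in (S2) is provided by Proposition~\ref{prop:full}. By Lemma~\ref{lem:hat}\eqref{it:hat-h}, $\Ext^n_A(\hD_{Q'},\nabla_Q)$ is $\C$ if $Q' = Q$ and $n = 0$, and it is zero otherwise. The number of times $\hD_Q$ occurs in $Ae_O$ is therefore
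\[
\dim \Hom(Ae_O,\nabla_Q) = [\nabla_Q:L_O] = [\Delta_Q:L_O] = (a^{-1})_{OQ}(-1).
\]
Finally, if the ranks are equal, Proposition~\ref{prop:equal} gives (E) with $\delta_O = (1-t^2)^{r_O}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}\eqref{it:false-e}]
Let $G_\R$ be a complex simple group of rank $r \ge 2$, with flag variety $\cB$. Then $X = \cB \times \cB$, and $K \cong G_\R$ acts diagonally. The orbits are indexed by the Weyl group with its Bruhat order, and $r_Q = r$ for every $Q$. Choose simple reflections $s$ and $s'$ that do not commute. The orbit closures indexed by $e$, $s$, $s'$, $ss'$ and $s's$ are smooth. For $x \le y$ among these elements, it follows that $a_{xy} = t^{d_y-d_x}$.

We have $E_{ee} = (1+t)^r$ by~\eqref{eqn:torus}. Next, $L_s$ is a shifted constant sheaf on the preimage in $\tX$ of the closure of the orbit $s$. The Borel construction of this preimage is homotopy equivalent to the minimal parabolic subgroup attached to $s$, so $E_{ss} = (1+t)^{r-1}(1+t^3)$. The same holds for $s'$. If (E) were true, we would have
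\[
\delta_e = (1+t)^r, \qquad \delta_s = \delta_{s'} = E_{ss} - t^2\delta_e = (1+t)^{r-1}(1-t^2).
\]
The elements below both $ss'$ and $s's$ are $e$, $s$ and $s'$. Thus, (E) would give
\[
E_{ss',s's} = t^4(1+t)^r + 2t^2(1+t)^{r-1}(1-t^2),
\]
in which the coefficient of $t^3$ is $2r - 2$.

We now compute with the spaces~\eqref{eqn:pieces}. The orbits $s$ and $s'$ each contribute $H^{n-2}((\C^\times)^r)$ in degree $n$, and the orbit $e$ contributes $H^{n-4}((\C^\times)^r)$. We obtain an exact sequence
\[
\Ext^3(L_{ss'},L_{s's}) \to \C^r \oplus \C^r \to \C.
\]
Hence $\dim \Ext^3(L_{ss'},L_{s's}) \ge 2r - 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}\eqref{it:false-r}]
Here $X$ is the variety of complete flags $F_\bullet$ in $V_+ \oplus V_-$, where $\dim V_+ = p$ and $\dim V_- = q$. Orbits are indexed by \emph{clans}, that is, strings of signs and matched pairs of letters~\cite{y}. The closed orbits are the strings of signs, and they all have the same dimension $d$. We need two of the standard rules for simple reflections:
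\begin{itemize}
\item If entries $i$ and $i+1$ of $Q$ are opposite signs, then $Q$ is not $s_i$-vertical, and $s_i \cdot Q$ is obtained by replacing them with a matched pair.
\item If entry $i$ is the second member of a matched pair and entry $i+1$ is a sign, then $Q$ is not $s_i$-vertical, and $s_i \cdot Q$ is obtained by exchanging them.
\end{itemize}
Fix a string of $p - 3$ plus signs and $q - 2$ minus signs. All clans below end with this string, and we display only their first five entries. We will show that (R) fails for $Q = \clan{a{+}bba}$.

Let $O_1 = \clan{{+}{-}{+}{-}{+}}$. This orbit is closed, so $\Delta_{O_1} = \IC_{O_1}$ is pure of weight $d$. It is not vertical for any of $s_1,\ldots,s_4$. Applying Lemma~\ref{lem:socle} along the chain
\[
O_1 \xrightarrow{s_1} \clan{aa{+}{-}{+}} \xrightarrow{s_2} \clan{a{+}a{-}{+}} \xrightarrow{s_3} \clan{a{+}{-}a{+}} \xrightarrow{s_4} \clan{a{+}{-}{+}a} \xrightarrow{s_3} Q,
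\]
we find that $W_d\Delta_Q \ne 0$.

Next, let $Q' = \clan{a{+}{+}a{-}}$. Its closure is a bundle over a closed $K$-orbit of partial flags $(F_4 \subset F_5 \subset \cdots)$, with fiber the flag variety of $F_4$. On this set, $F_4$ is the direct sum of a $3$-dimensional subspace of $V_+$ and a line $\lambda \subset V_-$. The orbits in $\overline{Q'}$ are indexed by intervals $[i,j] \subset [1,4]$, with $Q' = [1,4]$. The closure of $[i,j]$ is defined by the conditions
\[
F_{i-1} \subset V_+, \qquad \lambda \subset F_j.
\]
It is smooth of dimension $d + j - i$, and the closure order is inclusion of intervals. Hence the entry of $b$ for a pair of nested intervals is $t$ raised to the difference of their lengths. Inverting this matrix, we see from Proposition~\ref{prop:rad} that $\Delta_{Q'}$ has exactly three radical layers:
\[
L_{[1,4]}, \qquad L_{[1,3]} \oplus L_{[2,4]}, \qquad L_{[2,3]}.
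\]
The interval $[2,3]$ is the orbit $O_2 = \clan{{+}aa{+}{-}}$. Thus, $\Delta_{Q'}$ contains a copy of $\IC_{O_2}$ of weight $d + 1$. The orbit $O_2$ is neither $s_3$- nor $s_4$-vertical, so Lemma~\ref{lem:socle} applies along
\[
Q' \xrightarrow{s_4} \clan{a{+}{+}{-}a} \xrightarrow{s_3} Q.
\]

We conclude that $\Delta_Q$ has a simple subobject of weight $d + 1$. By Proposition~\ref{prop:rad}, the last nonzero term in the radical filtration of $\Delta_Q$ is contained in $W_d\Delta_Q$, so it does not contain this subobject. It is therefore not the socle of $\bar M_Q = \Delta_Q$.
\end{proof}

\begin{rmk}
The two failures are independent. For $PSU(p,q)$, every clause other than (R) holds by Theorem~\ref{thm:strong}. For a complex group, $\Delta_Q$ has the same lattice of subobjects as a regular Verma module, and those modules are rigid~\cite{i}. In that case, every clause other than (E) holds.
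\end{rmk}

\begin{thebibliography}{HMSW}

\bibitem[A]{a}
P.~Achar, {\em Perverse coherent sheaves on the nilpotent cone in good characteristic}, Proc. Sympos. Pure Math., vol.~86, Amer. Math. Soc., 2012, pp.~1--23.

\bibitem[BB]{bb}
A.~Beilinson and J.~Bernstein, {\em A proof of Jantzen conjectures}, I.~M.~Gelfand Seminar, Adv. Soviet Math., vol.~16, Part~1, Amer. Math. Soc., 1993, pp.~1--50.

\bibitem[BBD]{bbd}
A.~Beilinson, J.~Bernstein, and P.~Deligne, {\em Faisceaux pervers}, Ast\'erisque {\bf 100} (1982), 5--171.

\bibitem[BGS]{bgs}
A.~Beilinson, V.~Ginzburg, and W.~Soergel, {\em Koszul duality patterns in representation theory}, J. Amer. Math. Soc. {\bf 9} (1996), 473--527.

\bibitem[BL]{bl}
J.~Bernstein and V.~Lunts, {\em Equivariant sheaves and functors}, Lecture Notes in Math., vol.~1578, Springer, 1994.

\bibitem[BV]{bv}
R.~Bezrukavnikov and K.~Vilonen, {\em Koszul duality for quasi-split real groups}, arXiv:1510.08343.

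\bibitem[BW]{bw}
A.~Borel and N.~Wallach, {\em Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Br]{br}
M.~Brion, {\em Multiplicity-free subvarieties of flag varieties}, Contemp. Math., vol.~331, Amer. Math. Soc., 2003, pp.~13--23.

\bibitem[CM]{cm}
K.~Coulembier and V.~Mazorchuk, {\em Some homological properties of category $\cO$. III}, Adv. Math. {\bf 283} (2015), 204--231.

\bibitem[F]{f}
A.~Fuser, {\em Autour de la conjecture d'Alexandru}, Th\`ese, Universit\'e Nancy~1, 1997.

\bibitem[G1]{g1}
P.-Y.~Gaillard, {\em Statement of the Alexandru conjecture}, arXiv:math/0003070.

\bibitem[G2]{g2}
P.-Y.~Gaillard, {\em Introduction to the Alexandru conjecture}, arXiv:math/0003069.

\bibitem[HMSW]{hmsw}
H.~Hecht, D.~Mili\v ci\'c, W.~Schmid, and J.~A. Wolf, {\em Localization and standard modules for real semisimple Lie groups I: The duality theorem}, Invent. Math. {\bf 90} (1987), 297--332.

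\bibitem[IY]{iy}
A.~Ionov and Z.~Yun, {\em Tilting sheaves for real groups and Koszul duality}, arXiv:2301.05409.

\bibitem[I]{i}
R.~Irving, {\em The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 21} (1988), 47--65.

\bibitem[LV]{lv}
G.~Lusztig and D.~Vogan, {\em Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. {\bf 71} (1983), 365--379.

\bibitem[RS]{rs}
R.~W. Richardson and T.~A. Springer, {\em The Bruhat order on symmetric varieties}, Geom. Dedicata {\bf 35} (1990), 389--436.

\bibitem[V]{v}
D.~Vogan, {\em Irreducible characters of semisimple Lie groups III}, Invent. Math. {\bf 71} (1983), 381--417.

\bibitem[Y]{y}
A.~Yamamoto, {\em Orbits in the flag variety and images of the moment map for classical groups I}, Represent. Theory {\bf 1} (1997), 329--404.

\end{thebibliography}
\end{document}
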